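\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Avoiding BBN and Neutrino Mass Constraints in Mirror Models with Massless Relic Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a late transition which mixes active and mirror neutrinos can leave the relic neutrinos in exactly massless states, although the neutrinos seen in the laboratory are massive. No scattering or decay is involved. We derive analytic bounds on the relic abundances that include weak collisions, matter potentials and the back-reaction on the scalar field. For a mirror sector ten times colder than ours, $N_{\rm eff}$ exceeds its standard value by less than $10^{-3}$, and the sum of masses seen by cosmology is at least 500 times smaller than the true sum. It is below $2.2$ meV even with a 1 eV sterile neutrino whose mixing is of LSND size.
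\end{abstract}

\maketitle

\section{Introduction}

Cosmology now leaves little room for neutrino mass. Oscillation data require $\sum m_\nu\geq0.058$ eV. In $\Lambda$CDM, the DESI and microwave background data give $\sum m_\nu<0.064$ eV at 95\% CL, or $0.053$ eV in a frequentist analysis \cite{desi}. A recent joint fit finds $N_{\rm eff}=2.97\pm0.10$ and $\sum m_\nu<0.0587$ eV \cite{giare}. The mass limits mainly constrain
\begin{equation}
\Sigma_{\rm eff}=\sum_j m_j\,n_j/n_0 ,
\end{equation}
where $n_j$ is the relic density of the $j$th mass eigenstate and $n_0$ is that of a standard neutrino.

The difficulty is greater if there is an eV sterile neutrino, as suggested by LSND \cite{lsnd}. MicroBooNE disfavors the simplest such interpretation \cite{micro}, so we treat spectra both with and without this state.

Mirror models supply light sterile neutrinos naturally \cite{mirror}. Following Chacko {\it et al.} \cite{chacko}, Mohapatra and Nasri \cite{mn} reconciled them with big bang nucleosynthesis (BBN) by turning on the active-sterile mixing late. In their model the two sectors equilibrate afterwards. With three mirror neutrinos this gives $N_{\rm eff}=4.08$ and an enhanced density of massive neutrinos, which present data exclude.

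Later proposals avoid the equilibration. They use a feebly coupled late transition \cite{vecchi}, a sterile mass that was larger in the past \cite{gmn,farzan,cline}, or very low reheating \cite{lowrh}. Their aim is to recover the standard neutrino background, for which $\Sigma_{\rm eff}\geq0.058$ eV.

To go below this floor one can share the relic neutrinos thermally with $n$ massless fermions \cite{fh}. This lowers $\Sigma_{\rm eff}$ by a factor of about $(1+n/3)/(11/7+n/3)^{1/4}$ \cite{fh,ota}. The factor is only $1.6$ for $n=3$, and explicit models use ten or more species \cite{est}. Other ways to lower it require neutrinos that annihilate \cite{bbd}, decay \cite{decay}, or acquire their masses at low redshift \cite{gmn,late}.

In this paper we show that the three mirror neutrinos suffice to remove almost all the mass from the relic background. If $x$ is the ratio of the mirror and ordinary temperatures, we obtain
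\begin{align}
\Sigma_{\rm eff}&\leq (x^3+10^{-3})\sum_j m_j ,\label{main1}\\
\Delta N_{\rm eff}&\leq 7.5\,x^4+10^{-4},\label{main2}
\end{align}
where the sum includes any eV sterile state. The neutrinos are stable and stream freely, and their masses reach the present values before matter-radiation equality. We know of no earlier model with this combination of properties.

The idea is that the mass matrix has three zero modes at all times. At weak decoupling they are the active neutrinos, and so they are filled. The late transition then turns them slowly towards the mirror directions, and the relic neutrinos turn with them.

Several ingredients are borrowed. Transport along a null vector is the dark-state passage of atomic physics \cite{stirap}. Our mass matrix is the Dirac portal of Ref.~\cite{vecchi}. There the scalar multiplies the sterile entries, so the filled states are massive, whereas here it multiplies the active entries. Adiabatic evolution with varying masses has been applied to astrophysical neutrinos \cite{hp}, and to relic neutrinos that stay in the three mostly active states \cite{farzan}; see also Ref.~\cite{huang}.

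\section{A mirror model with massless neutrinos}

We add three gauge singlet Weyl fermions $N$, shared by the two sectors, and a real scalar $\phi$:
\begin{align}
-{\cal L}\supset{}&\Big[\frac{\phi}{\Lambda_0}N\lambda Lh+N\lambda'L'h'+{\rm h.c.}\Big]\nonumber\\
&+\frac12\mu^2(\phi-v)^2 .\label{lag}
\end{align}
Here $L$ and $h$ are the lepton and Higgs doublets, and primes denote mirror fields. Total lepton number is conserved. A parity under which $\phi$ and the ordinary leptons are odd forbids $NLh$, and it is broken only softly, by the term linear in $\phi$. We do not impose mirror parity on Eq.~(\ref{lag}), and we take the mirror weak scale to be at least ten times ours.

With $s=\phi/v$, the mass term is $NM(\nu,\nu')^T$, where
\begin{equation}
M(s)=(\,sA,\;B\,)
\end{equation}
is a $3\times6$ matrix, $A=\lambda v\langle h\rangle/\Lambda_0$ and $B=\lambda'\langle h'\rangle$. We allow any complex $A$ and $B$ with
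\begin{align}
&\|B^{-1}\|\leq 1/b,\qquad b\equiv3\times10^{-4}\ {\rm eV},\nonumber\\
&\|B^{-1}A\|\leq\kappa\equiv200,\label{class}\\
&\bar m^2\equiv\|A\|_F\left(\|B\|_F^2+6\|A\|_F^2\right)^{1/2}\leq0.3\ {\rm eV}^2 .\nonumber
\end{align}
The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the operator and Frobenius norms.

For every $s$ we have
\begin{equation}
G\equiv MM^\dagger=s^2AA^\dagger+BB^\dagger\geq b^2 .
\end{equation}
There are therefore three Dirac neutrinos with masses $m_j\geq b$ and three massless Weyl neutrinos. The two groups never cross. Lepton number keeps the second group massless to all orders.

Let $P(s)$ project onto the massless states and let $Q=1-P$. Then $\Pi\equiv P(0)$ projects onto the active neutrinos and $\Pi'=1-\Pi$ onto the mirror ones.

To find how fast $P$ turns, define $Y=M^\dagger G^{-1}\partial_sM$, so that $\partial_sM=MY$. We differentiate this relation and $MP=0$, and multiply by $M^\dagger G^{-1}$. Since $Q=M^\dagger G^{-1}M$, we get
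\begin{equation}
Q\,\partial_sY=-Y^2,\qquad \partial_sP=-YP-PY^\dagger .\label{dP}
\end{equation}
Also $\|Y\|^2=\|A^\dagger G^{-1}A\|\leq\|B^{-1}A\|^2$, and $YP$ maps massless states to massive ones. Hence
\begin{equation}
\|\partial_sP\|\leq\|Y\|\leq\kappa .\label{Ybound}
\end{equation}

Two examples show that Eq.~(\ref{class}) covers realistic spectra.

{\it (a) No eV state.} Take $A={\rm diag}(a_j)\,U_{\rm PMNS}^\dagger$ with $a_j\leq0.2$ eV in either ordering. Take $B=b'\,{\bf 1}$ with $b'=\max(b,a_{\max}/\kappa)$. Then $m_j^2=a_j^2+b'^2$, and Eq.~(\ref{class}) holds. We choose the smallest $a_j$ to be either zero or above $0.0085$ eV. Each massive active neutrino then has a mirror content $b'^2/m_j^2<1.3\times10^{-3}$.

{\it (b) One eV state.} Start from a 3+1 spectrum with masses $0,m_2,m_3$ and $m_4=1$ eV. Write its massive eigenstates as $u_j\cdot\nu+u_j'\nu_1'$, with active content $|u_4|^2\leq0.04$. Take the rows of $M(1)$ to be
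\begin{align}
&(m_4u_4;\ m_4u_4',\,0,\,0),\nonumber\\
&(m_2u_2;\ m_2u_2',\,b',\,0),\\
&(m_3u_3;\ m_3u_3',\,0,\,b'),\nonumber
\end{align}
with $b'=3.2\times10^{-4}$ eV. The rows are orthogonal, so the spectrum changes only by $m_{2,3}^2\to m_{2,3}^2+b'^2$. Inverting the triangular matrix $B$ gives $\|B^{-1}\|<1.02/b'$ and $\|B^{-1}A\|\leq(m_3/b'+|u_4|)/|u_4'|<170$. Finally $\bar m^2<0.25$ eV$^2$.

\section{Asymmetric inflation and the late transition}

We use a temperature variable $T\propto1/a$, normalized to the neutrino temperature after decoupling, and write momenta as $p=yT$. From the weak scale to the present the Hubble rate obeys $H\geq T^2/M_*$, with $M_*=3.3\times10^{27}$ eV. Thus
\begin{equation}
dt\leq M_*\,|dT|/T^3 .\label{dt}
\end{equation}

As in Ref.~\cite{mn}, asymmetric inflation \cite{bdm} leaves the mirror sector colder. We take its neutrino and photon temperatures to be at most $x<1$ times ours, with $x=0.1$ in numerical examples. Define
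\begin{equation}
f=(e^y+1)^{-1},\qquad f'=(e^{y/x}+1)^{-1}.
\end{equation}
The evolution starts at some $T_i$ between 10 MeV and 200 GeV. There the $6\times6$ matrix of neutrino occupation numbers obeys $\rho\leq f\Pi+f'\Pi'$. The Yukawa couplings of $N$ are too small to populate it.

The scalar starts at rest at the symmetric point, $s=\dot s=0$, as it would if it were heavy during inflation. We choose
\begin{equation}
\mu=10^{-23}\ {\rm eV},\qquad v=3\times10^{16}\ {\rm GeV}.
\end{equation}
Hubble friction then holds $\phi$ near the origin until $T\sim100$ eV. Its coupling to neutrinos is at most of order $10^{-26}$. Scattering and decays involving $\phi$ are negligible over the age of the universe.

For a homogeneous universe we use the kinetic equation \cite{sr} in the usual relaxation form,
\begin{equation}
\dot\rho=-i[K+V,\rho]-\tfrac12\{\Gamma,\rho-f_{\rm eq}\},\quad K=\frac{M^\dagger M}{2p}.\label{qke}
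\end{equation}
Antineutrinos obey an equation of the same form. The collision matrix $\Gamma\geq0$ acts only on active states. The potential $V=V_a+V_m$ has an active block and a mirror block. We have $f_{\rm eq}=f$ below 10 MeV, and $f_{\rm eq}\leq f$ earlier.

Equation (\ref{qke}) omits mirror collisions, which end early. It also omits the small heating by $e^\pm$ annihilation that is included in the standard value $N_{\rm eff}=3.044$ \cite{neff}.

As in the standard calculation, we assume that the lepton asymmetries stay no larger than the order of the baryon asymmetry. Below 4 MeV the known weak rates \cite{nr} then satisfy, in eV units,
\begin{align}
w\equiv\|V_a\|+\|V_m\|&\leq1.2\times10^{-32}\,T^3+400\,G_F^2\,yT^5,\nonumber\\
\gamma\equiv\|\Gamma\|&\leq10\,G_F^2\,yT^5,\label{weak}
\end{align}
with $G_F^2=1.36\times10^{-46}$. The first term corresponds to an asymmetry of $10^{-9}$ per photon. We make no assumption about the signs of the potentials or about resonances.

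It is easiest to follow the empty states. Let $U(t)$ be the evolution operator of
\begin{equation}
\dot\psi=-i(K+V)\psi-\tfrac12\Gamma\psi .\label{psi}
\end{equation}
The matrix $f-\rho$ evolves by conjugation with $U$ and has the positive source $(f-f_{\rm eq})\Gamma$. For any history $s(t)$ it follows that
\begin{equation}
0\leq\rho\leq f-(f-f')\,U\Pi'U^\dagger\leq f .\label{hole}
\end{equation}

Relic neutrinos can exert a large force on a light scalar \cite{gmn}, and Eq.~(\ref{hole}) lets us bound it. The field equation is
\begin{align}
&\ddot s+3H\dot s+\mu^2(s-1)=F,\label{eom}\\
&F=-\frac1{v^2}\sum_{\nu,\bar\nu}\int\frac{d^3p}{(2\pi)^3}{\rm Tr}(\rho\,\partial_sK).\nonumber
\end{align}
As long as $s^2\leq6$, we have $|{\rm Tr}(\rho\,\partial_sK)|\leq f\|A\|_F\|M\|_F/p\leq f\bar m^2/p$. Therefore
\begin{equation}
|F|\leq\frac{\bar m^2T^2}{12v^2}\leq0.01\,\mu\frac{T^2}{M_*}\leq0.01\,\mu H .\label{F}
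\end{equation}

The quantity $R=[\dot s^2+\mu^2(s-1)^2]^{1/2}$ starts at $\mu$ and obeys $\dot R\leq|F|$. Fewer than 35 e-folds separate $T_i$ from today, so
\begin{equation}
|\dot s|\leq1.4\mu,\qquad |s-1|\leq1.4 .\label{R}
\end{equation}
In particular $s^2$ never reaches 6, and Eqs.~(\ref{F}) and (\ref{R}) hold at all times.

Next we integrate $d(a^3\dot s)/dt=a^3[F+\mu^2(1-s)]$ using Eq.~(\ref{dt}). With $z=\mu M_*/2T^2$, this gives $|\dot s|\leq\mu(1/300+0.56z)$. A second integration gives
\begin{equation}
\theta\equiv\kappa\int_{t_i}^t|\dot s|\,dt\leq\Big(\frac{105\ {\rm eV}}{T}\Big)^2+\Big(\frac{352\ {\rm eV}}{T}\Big)^4 .\label{theta}
\end{equation}
By Eq.~(\ref{Ybound}), $\|P-\Pi\|\leq\theta$. Both $\|Q\Pi\|$ and $\|\Pi'P\|$ are then at most $\min(1,\theta)$, and
\begin{equation}
\|QVP\|\leq w\min(1,\theta).\label{QVP}
\end{equation}

\section{Relic abundances and consequences}

Let $\psi$ solve Eq.~(\ref{psi}), starting from any mirror state of unit norm. Define
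\begin{equation}
\ell=1-\|\psi\|^2,\qquad D=1-\|Q\psi\|^2=\|P\psi\|^2+\ell .
\end{equation}
Thus $D$ is the probability that an empty mirror state fails to become an empty massive state. We bound it in three ranges of temperature, for $0.01\leq y\leq20$. The other momenta carry less than $10^{-6}$ of the number and $4\times10^{-6}$ of the energy of the distribution $f$.

\medskip
\noindent{\it (i) $T\geq T_1=4$ MeV:} Here we work in the flavor basis. Neither $V$ nor $\Gamma$ changes $\|\Pi'\psi\|$. The quantity $D'=1-\|\Pi'\psi\|^2=\|\Pi\psi\|^2+\ell$ therefore obeys
\begin{equation}
\dot D'\leq2\|\Pi'K\Pi\|\sqrt{D'}\leq\frac{|s|\bar m^2}{p}\sqrt{D'} .
\end{equation}
Above 10 keV, Eq.~(\ref{theta}) gives $|s|\leq\theta/\kappa\leq60\ {\rm eV}^2/T^2$. Hence
\begin{equation}
\sqrt{D'(T_1)}\leq\frac{6\ {\rm eV}^2\,\bar m^2M_*}{y\,T_1^5}<\frac{6\times10^{-6}}{y}.
\end{equation}
The triangle inequality converts this to the mass basis: $\sqrt D\leq\sqrt{D'}+\theta$.

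\medskip
\noindent{\it (ii) $T_1\geq T\geq T_2=10$ keV:} This range contains weak decoupling and BBN. Since $K$ commutes with $Q$,
\begin{align}
\dot D&=\psi^\dagger\dot P\psi-i\psi^\dagger[V,Q]\psi+{\rm Re}\,\psi^\dagger Q\Gamma\psi\nonumber\\
&\leq2(\dot\theta+w\theta)\sqrt D+\gamma\theta(\sqrt D+\theta).\label{Ddot}
\end{align}
In the last term we used $\|\Pi\psi\|\leq\sqrt D+\theta$.

Now consider $\delta=\sqrt{D'(T_1)}+\theta+\int_{t_1}^t\theta(w+\gamma)dt$. Because $\delta\geq\theta$, the derivative of $\delta^2$ is at least the right side of Eq.~(\ref{Ddot}) evaluated at $D=\delta^2$. It follows that $D\leq\delta^2$. Inserting Eqs.~(\ref{dt}), (\ref{weak}) and (\ref{theta}), we find throughout this range
\begin{equation}
\sqrt D\leq\Big(17+y+\frac{0.6}{y}\Big)\times10^{-5}<8\times10^{-4}.\label{D2}
\end{equation}

\medskip
\noindent{\it (iii) $T\leq T_2$:} The projector $P$ now turns through a large angle, so we must use the gap. Collisions change any probability by at most $\int\gamma\,dt\leq1.5\times10^{-6}y$. We drop them for now and add this amount at the end.

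The nonzero eigenvalues of $K$ are at least $\Delta=b^2/(2p+b)$. Using $\dot p=-Hp$, we also have\footnote{When $p$ is not large compared with the masses, replace $K$ by the Dirac Hamiltonian minus $p$, namely $\left(\begin{smallmatrix}0&M^\dagger\\ M&-2p\end{smallmatrix}\right)$ acting on $(\nu,\nu',\bar N)$. This has the same kernel, and its other eigenvalues are at least $\Delta$ in magnitude. It obeys Eq.~(\ref{Kdot}) with $\Lambda={\rm diag}(\dot sY+H/2,-H/2)$, so the estimates below are unchanged. The $\bar N$ component of a positive energy state is $(E+p)^{-1}M\psi$, so Eq.~(\ref{F}) also holds. Pair creation is negligible because $\mu,H\ll p$.}
\begin{equation}
\dot K=\Lambda^\dagger K+K\Lambda,\qquad\Lambda=\dot sY+H/2 .\label{Kdot}
\end{equation}
Let $K^+$ be the inverse of $K$ on the range of $Q$, and zero on the kernel. Then
\begin{equation}
Q\dot K^+Q=-K^+\dot KK^+=-K^+\Lambda^\dagger Q-Q\Lambda K^+ .\label{Kplus}
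\end{equation}

Following the standard proof of the adiabatic theorem \cite{kato}, we introduce
\begin{equation}
W=K^+\dot PP=-\dot s\,K^+YP .
\end{equation}
It obeys $KW=\dot PP$, $WK=0$ and $\|W\|\leq\kappa|\dot s|/\Delta$. From Eqs.~(\ref{dP}), (\ref{Ybound}) and (\ref{Kplus}),
\begin{align}
\|Q\dot W\|&\leq\left(\kappa|\ddot s|+4\kappa^2\dot s^2+\kappa H|\dot s|\right)/\Delta\nonumber\\
&\leq\left(6\kappa\mu H+8\kappa^2\mu^2\right)/\Delta ,\label{Wdot}
\end{align}
where the second line uses Eqs.~(\ref{eom})--(\ref{R}).

Let $\chi$ be a normalized solution of $i\dot\chi=(K+V)\chi$ that is massless at $T_2$, and put $\zeta=(Q-iW)\chi$. Differentiating,
\begin{align}
\dot\zeta={}&-iQ(K+V)\zeta-\dot PQ\chi\nonumber\\
&-i(\dot W+QVP)\chi+(QVW-WV)\chi .
\end{align}
Since $\zeta=Q\zeta$, the first term preserves $\|\zeta\|$ and the second is orthogonal to $\zeta$. Therefore
\begin{align}
\|Q\chi\|\leq{}&2\Big(1+\int w\,dt\Big)\max\|W\|\nonumber\\
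&+\int\|Q\dot W\|\,dt+\int\|QVP\|\,dt .\label{adiab}
\end{align}

The first term is below $4\times10^{-8}$. For the second we use the conformal time and the age of the universe, $\int T\,dt<4\times10^{29}$ and $\int dt<6.7\times10^{32}$ eV$^{-1}$. Equation (\ref{Wdot}) then bounds it by $(29y+8)\times10^{-5}$.

In the third term we use Eqs.~(\ref{theta}) and (\ref{QVP}) and split the integral at $T=400$ eV. The $T^3$ part of $w$ gives at most
\begin{equation}
3.96\times10^{-5}\,(400+28+80)<0.0202 ,
\end{equation}
and the $T^5$ part gives less than $10^{-6}$. Altogether $\|Q\chi\|<0.0261$.

Without collisions the evolution $U_2$ from $T_2$ onward is unitary. The norms $\|Q(t)U_2P(t_2)\|$ and $\|P(t)U_2Q(t_2)\|$ are then equal, because both are fixed by the smallest singular value of the square block $P(t)U_2P(t_2)$. The same bound thus applies to leakage from massive to massless states. With Eq.~(\ref{D2}) we get $\|P\psi\|<0.027$. Restoring the collisions, we have at all times up to the present
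\begin{equation}
D<8\times10^{-4},\qquad \ell<(0.7+1.5y)\times10^{-6}.\label{final}
\end{equation}

\medskip
We can now read off the abundances. The block $QU\Pi'$ maps one three-dimensional space to another, and by Eq.~(\ref{final}) its squared singular values exceed $1-8\times10^{-4}$. The same is true of its adjoint. Equation (\ref{hole}) then gives
\begin{equation}
Q\rho\,Q\leq\left(f'+8\times10^{-4}f\right)Q .
\end{equation}
We integrate over momentum, using $\rho\leq f$ outside our range of $y$. Each massive state has $n_j/n_0<x^3+10^{-3}$, which proves Eq.~(\ref{main1}).

The trace of Eq.~(\ref{hole}) gives ${\rm Tr}\,\rho\leq3f+3f'+3f\max\ell$. The neutrinos therefore add less than $3x^4+10^{-4}$ to $N_{\rm eff}$. The mirror photons add at most $\frac87(\frac{11}4)^{4/3}x^4<4.5x^4$, which also covers mirror photons and electrons together at weak decoupling. This proves Eq.~(\ref{main2}).

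BBN also requires that the $\nu_e$ spectrum not be depleted. At 10 MeV the active neutrinos are in equilibrium, so $f-\rho\leq f\Pi'$, and afterwards $f-\rho$ has no source. Starting the estimates (i) and (ii) at that temperature, we find down to 10 keV
\begin{equation}
\Pi(f-\rho)\Pi\leq f\max(\sqrt D+\theta)^2<10^{-6}f .
\end{equation}

For $x=0.1$ we thus have $\Delta N_{\rm eff}<10^{-3}$ and the following masses:
\begin{center}
\begin{tabular}{lcc}
\hline
Spectrum & $\sum m_j$ (eV) & $\Sigma_{\rm eff}$ (meV)\\
\hline
(a) minimal normal & 0.06 & $<0.12$\\
(a) minimal inverted & 0.10 & $<0.2$\\
(a) degenerate & 0.6 & $<1.2$\\
(b) 3+1 & 1.06 & $<2.2$\\
\hline
\end{tabular}
\end{center}
Every entry in the last column is more than twenty times below both the oscillation floor and the limits of Refs.~\cite{desi,giare}.

It remains to estimate the energy left in $\phi$. Neglecting $F$, the solution in the radiation era is
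\begin{equation}
s=1-\Gamma(\tfrac54)\left(\frac{2}{\mu t}\right)^{1/4}J_{1/4}(\mu t).
\end{equation}
At late times this gives $\rho_\phi\simeq0.032\ {\rm eV}\times T^3$, or $1.6\%$ of the dark matter. That is well below the 30\% fraction above which the Lyman-$\alpha$ limit of Ref.~\cite{lya} applies. Neglecting $F$ is consistent: the neutrinos can exchange only their mass energy with $\phi$, and in our examples this is at most about one per cent of $\rho_\phi$. By matter-radiation equality $|s-1|$ is below $10^{-3}$.

The model has distinctive signatures. Beta decay experiments could find a mass as large as $0.2$ eV, or an eV sterile state, while cosmology finds $\Sigma_{\rm eff}$ consistent with zero. There is no neutrinoless double beta decay. In example (a) with all $a_j\neq0$, the relic neutrinos are almost purely mirror states, and their mean active density is less than one per cent of the standard value. A cosmological detection of $\Sigma_{\rm eff}\simeq0.06$ eV would exclude the examples in the table.

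\section{Summary and discussion}

We have shown that a late transition in a mirror model can leave the relic neutrinos in the massless eigenstates. The prediction $N_{\rm eff}=4.08$ of Ref.~\cite{mn} is replaced by the standard value, to within $10^{-3}$. The cosmological mass sum falls by a factor of at least 500, compared with about $1.6$ for thermal sharing with three massless fermions. The result holds for any flavor structure and CP phases that satisfy Eq.~(\ref{class}).

The bounds follow from the homogeneous equations (\ref{qke}) and (\ref{eom}), with the stated initial conditions and small lepton asymmetries. The scalar abundance is an estimate. We have compared $\Sigma_{\rm eff}$ and $N_{\rm eff}$ with published limits, and have not performed a new fit to cosmological or oscillation data. The model does not explain its small Yukawa couplings, and the mass $\mu$ must be tuned against loop corrections. Finding a symmetry that protects $\mu$ is the main open problem.

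\end{document}
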